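\documentclass{amsart}
\usepackage{amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{theorem}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calJ}{\mathcal{J}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\Sym}{\operatorname{Sym}}
\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}

\begin{document}
\title{Sharp lower bounds for the rank of Frobenius}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a lower bound for the rank of the Hasse--Witt matrix of a smooth projective hypersurface, and for the rank of each of its iterates, and we identify the hypersurfaces that attain it. We also determine the minimal rank asymptotically for smooth divisors of large degree in an arbitrary smooth projective variety. In dimension $n$ and large degree, Frobenius has rank greater than $1/(n+1)!$ times the geometric genus, whatever the characteristic.
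\end{abstract}
\maketitle

\section{Introduction}

Let $X$ be a smooth projective variety of dimension $n\ge1$ over an algebraically closed field $\FF$ of characteristic $p>0$. For $e\ge0$, write $r_e(X)$ for the rank of the iterated Frobenius map
\[
F^e\colon H^n(X,\calO_X)\longrightarrow H^n(X,\calO_X).
\]
Thus $r_0(X)$ is the geometric genus, and $r_1(X)$ is the rank of the Hasse--Witt matrix. For a curve, $r_0(X)-r_1(X)$ is the $a$-number of the Jacobian. We study the following problem, which for curves goes back to Ekedahl~\cite{Ekedahl} and Re~\cite{Re}:

\begin{question}
\label{question:main}
How small can $r_e(X)$ be in comparison with the geometric genus? In particular, for smooth hypersurfaces of sufficiently large degree, is $r_1(X)/r_0(X)$ bounded below by a positive constant that does not depend on $p$?
\end{question}

The answer involves the numbers
\[
\rho:=\binom{p+n}{n+1}
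\qquad\text{and}\qquad
\theta:=\frac{\rho}{p^{n+1}}=\frac1{(n+1)!}\prod_{i=1}^n\Big(1+\frac ip\Big).
\]

\begin{theorem}
\label{theorem:hypersurface}
Let $X$ be a smooth hypersurface in $\PP^{n+1}$, defined by a form $f$ of degree $d$. Let $q=p^e$ with $e\ge1$, and set $m:=\lfloor(d-1)/q\rfloor$. Then
\[
r_e(X)\ \ge\ \rho^e\binom{m}{n+1}.
\]
When the right side is nonzero, equality holds if and only if
\[
f=x_0g_0^q+\dots+x_{n+1}g_{n+1}^q
\]
for some forms $g_0,\dots,g_{n+1}$.
\end{theorem}

Hence, if $d\equiv1\bmod q$, the Fermat hypersurface minimizes $r_e$ among all smooth hypersurfaces of degree $d$. As $d$ grows, the bound is asymptotic to $\theta^er_0(X)$. Since $\theta>1/(n+1)!$, the second part of Question~\ref{question:main} has a positive answer.

Earlier bounds concern curves. If $X$ has genus $g$ and $r:=r_1(X)$, then Ekedahl proved that $r=0$ forces $g\le p(p-1)/2$, and Re proved that
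\[
g\ \le\ pr+(r+1)p(p-1)/2.
\]
Zhou~\cite{Zhou} improved this for small $r$, and van der Geer~\cite[Conjecture~14.3]{vdG} conjectured that $g\le pr+p(p-1)/2$. For large $g$, the theorem of Re bounds $r/g$ below by about $2/(p^2+p)$, and the conjecture by about $1/p$. For cyclic covers and Artin--Schreier covers there are the bounds of Elkin~\cite{Elkin} and of Booher and Cais~\cite{BC}.

The result closest to Theorem~\ref{theorem:hypersurface} is that of Castryck, Streng, and Testa~\cite{CST}, who used theta characteristics to bound $r_1$ for plane curves of odd degree in characteristic two. For Fermat and Hermitian curves, the values appearing in the theorem were computed in~\cite{MS,PW}. The extremal equations also arise in the study of nonreflexive plane curves~\cite{Pardini} and, with the $g_i$ linear, of minimal $F$-pure thresholds~\cite{KKP}. We do not know of earlier bounds of this kind in dimension at least two.

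The constant $\theta$ is unchanged if projective space is replaced by any other ambient variety:

\begin{theorem}
\label{theorem:divisor}
Let $Z$ be a smooth projective variety of dimension $n+1\ge2$, with a very ample line bundle $\calO_Z(1)$. Then, for each $e\ge1$,
\[
\min_X\ \frac{r_e(X)}{r_0(X)}\ =\ \theta^e+O(1/d)\qquad\text{as }d\to\infty,
\]
where $X$ runs over the smooth members of $|\calO_Z(d)|$.
\end{theorem}

The lower bound here comes from an inequality in which no ambient variety appears:

\begin{theorem}
\label{theorem:polarized}
Let $X$ be a smooth projective variety of dimension $n\ge1$, with a very ample line bundle $\calO_X(1)$. Let $c\ge0$ be an integer such that
\begin{equation}
\label{equation:vanishing}
H^i\big(X,\Omega_X^j(-t)\big)=0\qquad\text{for }\ i+j<n\ \text{ and }\ t>c.
\end{equation}
Then, for each $q=p^e$,
\[
r_e(X)\ \ge\ \theta^e\,h^0\big(X,\ \omega_X(-(n+1)(q-1)-cq)\big).
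\]
\end{theorem}

Such an integer $c$ always exists, by Serre vanishing and duality. One may take $c=0$ for curves, for complete intersections (Lemma~\ref{lemma:inherit}), and for varieties of dimension at most $p$ that lift to $W_2(\FF)$, by~\cite[Corollaire~2.8]{DI}. In dimension one, we obtain:

\begin{corollary}
\label{corollary:curve}
The $a$-number of a smooth curve $X$ of genus $g$ in any projective space is less than
\[
\frac{p-1}{2p}\,g+p\deg X.
\]
\end{corollary}

The coefficient of $g$ is optimal by Theorem~\ref{theorem:hypersurface}. Isolated singularities cannot be allowed in these results, by Example~\ref{example:singular}, and it is not enough for the polarization to be ample and globally generated, by Example~\ref{example:artin:schreier}.

The proofs use the fact that derivations are linear over $p$-th powers, and turn a power of $f$ into a product of partial derivatives of $f$. This device gives the injectivity theorems for Frobenius in~\cite{BS,BBLSZ}. We use all differential operators of order less than $p$ at once, and so embed $\rho$ copies of a space of top-degree forms into $p^{n+1}$ spaces of Cartier images. Operators of order less than $p$ are also counted, for isolated singularities in large characteristic, in the work of Liu, Yau, and Zhang on Durfee-type inequalities~\cite{LYZ}.

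\begin{remark}
Of the $2^g$ Ekedahl--Oort types in dimension $g$, exactly $\binom ga$ have $a$-number $a$, see~\cite{Oort}. Since $(p-1)/2p<1/2$, in any fixed characteristic the proportion of types that occur for smooth plane curves of genus $g$ is exponentially small in $g$.
\end{remark}

\begin{remark}
Corollary~\ref{corollary:curve} is stronger than the bound conjectured by van der Geer once $g\ge4p\deg X$. It gives no information about curves that have no embedding of small degree, and we make no claim about these.
\end{remark}

\section{Preliminaries}

Let $K$ be the function field of a smooth projective variety $X$ of dimension $n$. The \emph{Cartier operator} is a nonzero additive map
\[
\calC\colon\Omega^n_K\longrightarrow\Omega^n_K
\qquad\text{with}\qquad
\calC(h^pw)=h\,\calC(w)\ \text{ for }h\in K,
\]
see~\cite[\S1.3]{BK}. For each divisor $D$, it maps $H^0(X,\omega_X(pD))$ to $H^0(X,\omega_X(D))$, and it commutes with the residue along a smooth divisor. Its action on $H^0(X,\omega_X)$ is Serre dual to Frobenius, so
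\[
r_e(X)=\dim\calC^e\big(H^0(X,\omega_X)\big).
\]

We call a monomial \emph{restricted} if each of its exponents is less than $p$. For a multi-index $\beta$, we write $\partial^\beta$ for the corresponding product of partial derivatives, and set $(\nabla f)^\beta:=\prod_i(\partial_if)^{\beta_i}$.

\begin{lemma}
\label{lemma:symbol}
Let $z=(z_1,\dots,z_{n+1})$ be elements of $K$ whose differentials span $\Omega^1_K$, and let $f$ generate the kernel of the evaluation map $\FF[T_1,\dots,T_{n+1}]\to K$. Let $0\le k<p$, and let $w_\beta\in\Omega^n_K$ be given for $|\beta|\le k$. For a polynomial $u$, set
\[
P(u):=\sum_{|\beta|\le k}(\partial^\beta u)(z)\,w_\beta.
\]
If $\calC(P(u))=0$ for each restricted monomial $u$, then
\[
\sum_{|\beta|=k}(\nabla f)^\beta(z)\,w_\beta=0.
\]
\end{lemma}

\begin{proof}
Denote the last sum by $w$. Since $P(v^pu)=v(z)^pP(u)$, one has $\calC(P(u))=0$ for every polynomial $u$. Modulo $f$, the derivative $\partial^\beta(vf^k)$ is zero if $|\beta|<k$, and equals $k!\,v\,(\nabla f)^\beta$ if $|\beta|=k$. Therefore
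\[
P(vf^k)=k!\,v(z)\,w.
\]
As $k!$ is nonzero in $\FF$, it follows that $\calC(v(z)w)=0$ for every polynomial $v$. The $z_i$ include a $p$-basis of $K$, so the elements $v(z)$ span $K$ over $K^p$. Thus $\calC$ vanishes on $Kw$. But $\Omega^n_K$ has dimension one over $K$, and $\calC\ne0$, so $w=0$.
\end{proof}

Set $S:=\FF[x_0,\dots,x_{n+1}]$, with the standard grading. The next lemma is a weak form of Macaulay's bound on the growth of Hilbert functions. We include the proof since we need the case of equality.

\begin{lemma}
\label{lemma:growth}
Let $I$ be an ideal of $S$ generated by forms of degree at most $b$. Then, for each $t\ge0$,
\[
\frac{\dim I_{b+t+1}}{\dim S_{t+1}}\ \le\ \frac{\dim I_{b+t}}{\dim S_t}.
\]
The inequality is strict if $I$ contains a nonzero form of degree less than $b$.
\end{lemma}

\begin{proof}
We first check that, for a homogeneous ideal $J$ and $i\ge0$,
\begin{equation}
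\label{equation:growth}
(i+1)\dim{[S/J]}_{i+1}\ \le\ (i+n+2)\dim{[S/J]}_i.
\end{equation}
Passing to an initial ideal, assume that $J$ is monomial. Let each monomial $x^\alpha\notin J$ of degree $i+1$ assign the weight $\alpha_j$ to its divisor $x^\alpha/x_j$. It assigns $i+1$ in total, and only to monomials outside $J$. A monomial $x^\gamma$ of degree $i$ receives at most $\sum_j(\gamma_j+1)=i+n+2$. This proves~\eqref{equation:growth}.

Now filter $I$ by adjoining its generators one at a time, starting with one of least degree. The successive quotients have the form $(S/J)(-b')$ with $b'\le b$. Apply~\eqref{equation:growth} to each, with $i=t+b-b'$, and use
\[
\frac{i+n+2}{i+1}\ \le\ \frac{t+n+2}{t+1}\ =\ \frac{\dim S_{t+1}}{\dim S_t}.
\]
This last inequality is strict if $b'<b$. The first quotient is a free module, hence is nonzero in degree $b+t$, which gives the final assertion.
\end{proof}

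\begin{remark}
\label{remark:monomials}
The integer $\rho$ is the number of monomials of degree $p-1$ in $n+2$ variables, and also the number of monomials of degree less than $p$ in $n+1$ variables. For $q=p^e$, the polynomial
\[
(T_0+\dots+T_{n+1})^{q-1}=\prod_{i=0}^{e-1}\big(T_0^{p^i}+\dots+T_{n+1}^{p^i}\big)^{p-1}
\]
consequently has at most $\rho^e$ nonzero terms over $\FF$.
\end{remark}

\section{Hypersurfaces}

Let $X$ be the hypersurface in $\PP:=\PP^{n+1}$ defined by $f\in S_d$, and set $\nu:=d-n-2$, so that $\omega_X\cong\calO_X(\nu)$. Let $\Tr\colon S\to S$ be the $p^{-1}$-linear map that sends $(x_0\cdots x_{n+1})^{p-1}$ to $1$, and the other restricted monomials to $0$. Define
\[
\kappa(s):=\Tr(f^{p-1}s)\qquad\text{and}\qquad I_e:=\kappa^e(S).
\]
The map $\kappa$ sends $S_{\nu+pt}$ to $S_{\nu+t}$, and kills forms of all other degrees. Under the usual identification of $H^n(X,\calO_X)$ with $H^{n+1}(\PP,\calO_\PP(-d))$, Frobenius acts as $f^{p-1}F$, see for example~\cite[Lemma~2.3]{BBLSZ}. This action is dual to that of $\kappa$ on $S_\nu$, so
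\[
r_e(X)=\dim{[I_e]}_\nu.
\]
If $q=p^e$, and one writes
\[
f^{q-1}=\sum_{0\le\alpha_i<q}x^\alpha h_\alpha^q,
\]
then $I_e=\Tr^e(f^{q-1}S)$ is the ideal generated by the forms $h_\alpha$. These have degree at most
\[
\lfloor(q-1)d/q\rfloor=d-1-m_e,\qquad\text{where }\ m_e:=\lfloor(d-1)/p^e\rfloor.
\]

From here until Example~\ref{example:singular}, assume that $X$ is smooth. Set $Q:=T_\PP(-1)$. The partial derivatives of $f$ give the exact sequence
\[
0\longrightarrow T_X(-1)\longrightarrow Q|_X\longrightarrow\calO_X(d-1)\longrightarrow0.
\]

\begin{lemma}
\label{lemma:normal}
Suppose $0\le k<p\le d$ and $j\le\nu$. Then the induced map
\[
H^0\big(\PP,(\Sym^kQ)(j)\big)\longrightarrow H^0\big(X,\calO_X(j+k(d-1))\big)
\]
is injective.
\end{lemma}

\begin{proof}
Let $0\le l<p$. By the Euler sequence, $\Sym^lQ$ is the cokernel of an injection from a sum of copies of $\calO_\PP(-1)$ to a sum of copies of $\calO_\PP$. Negative twists of $\Omega^b_\PP$ have cohomology only in degree $n+1$, so
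\begin{equation}
\label{equation:bott}
H^a\big(\PP,\Omega_\PP^b(-s)\otimes\Sym^lQ\big)=0\qquad\text{for }\ a<n\ \text{ and }\ s>0.
\end{equation}
We also have
\begin{equation}
\label{equation:regularity}
H^n\big(\PP,(\Sym^lQ)(-s-d)\big)=0\qquad\text{for }\ s\ge n.
\end{equation}
Indeed, the dual group is $H^1(\PP,(\Sym^lQ)^\vee(s+d-n-2))$, and $(\Sym^lQ)^\vee$ is a direct summand of $(Q^\vee)^{\otimes l}$ since $l<p$. The Koszul resolution of $Q^\vee=\Omega^1_\PP(1)$ has $i$-th term a sum of copies of $\calO_\PP(-1-i)$, and its $l$-th tensor power shows that $(Q^\vee)^{\otimes l}$ is $l$-regular. As $s+d-n-2\ge d-2\ge l-1$, we obtain~\eqref{equation:regularity}.

Next, we claim that
\begin{equation}
\label{equation:claim}
H^a\big(X,\Omega_X^b(-s)\otimes\Sym^lQ\big)=0\qquad\text{for }\ a+b=n-1\ \text{ and }\ s>a.
\end{equation}
With $\Omega_\PP^b|_X$ in place of $\Omega_X^b$, this follows from the restriction sequence for $X\subset\PP$, using~\eqref{equation:bott} and, when $b=0$, also~\eqref{equation:regularity}. The claim then follows by induction on $b$ from the sequences
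\[
0\longrightarrow\Omega_X^{b-1}(-d)\longrightarrow\Omega^b_\PP|_X\longrightarrow\Omega^b_X\longrightarrow0.
\]

Since $j-d<0$, sections of $(\Sym^kQ)(j)$ restrict injectively to $X$ by~\eqref{equation:bott}. On $X$, the kernel of $(\Sym^kQ)(j)\to\calO_X(j+k(d-1))$ has a Koszul resolution with terms
\[
\big(\textstyle\bigwedge^iT_X\big)(j-i)\otimes\Sym^{k-i}Q\ \cong\ \Omega_X^{n-i}(j-\nu-i)\otimes\Sym^{k-i}Q,
\]
where $1\le i\le\min\{n,k\}$. The term with index $i$ has no cohomology in degree $i-1$ by~\eqref{equation:claim}, so the kernel has no nonzero global section.
\end{proof}

We can now compare consecutive iterates of Frobenius:

\begin{theorem}
\label{theorem:step}
Let $e\ge1$, and suppose that $m:=m_e$ is at least $n+1$. Then
\[
\binom{pm}{n+1}\,r_e(X)\ \ge\ \rho\binom{m}{n+1}\,r_{e-1}(X).
\]
If equality holds, then $I_e$ contains no nonzero form of degree less than $d-1-m$.
\end{theorem}

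\begin{proof}
Note that $d>p$. For $t\ge0$, let $U_t$ be the set of restricted monomials in $S$ of degree $pt+p-1$. Consider the operators
\[
P=\sum_{|\beta|=p-1}s_\beta\,\partial^\beta\qquad\text{with }\ s_\beta\in{[I_{e-1}]}_\nu;
\]
they form a vector space of dimension $\rho\,r_{e-1}(X)$. If $u\in U_t$, then $P(u)$ lies in ${[I_{e-1}]}_{\nu+pt}$, so $\kappa(P(u))$ lies in ${[I_e]}_{\nu+t}$. We claim that $P=0$ if $\kappa(P(u))=0$ for all $t$ and all $u\in U_t$.

Suppose that $P\ne0$. Acting on homogeneous rational functions, $P$ defines a differential operator $\calO_\PP(p-1)\to\calO_\PP(\nu)$. This operator is nonzero, since $P(x^\beta)=\beta!\,s_\beta$ for $|\beta|=p-1$. Let $k\le p-1$ be its order as an operator on $\PP$. Its symbol $\sigma$ is a nonzero section of
\[
(\Sym^kT_\PP)(\nu-p+1)=(\Sym^kQ)(j),\qquad\text{where }\ j=\nu-p+1+k\le\nu.
\]
On the chart $x_0=1$, with coordinates $z_1,\dots,z_{n+1}$, the operator takes the form $\sum_{|\gamma|\le k}c_\gamma\partial^\gamma$ with polynomial coefficients. As $P$ commutes with multiplication by $x_0^p$, the same expression computes $P$ on forms of any degree congruent to $-1$ modulo $p$. Setting $x_0=1$ identifies $\bigcup_tU_t$ with the set of all restricted monomials in $z$. Moreover, for $s\in S_{\nu+pt}$ one has
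\[
\calC\Big(\Res_X\frac{s\,dz}{f}\Big)=\Res_X\frac{\kappa(s)\,dz}{f},
\qquad\text{where }\ dz=dz_1\wedge\dots\wedge dz_{n+1}.
\]
Lemma~\ref{lemma:symbol} therefore applies with $w_\gamma=\Res_X(c_\gamma\,dz/f)$, and shows that
\[
\sum_{|\gamma|=k}c_\gamma(\nabla f)^\gamma=0\quad\text{ on }X.
\]
This says that $\sigma$ lies in the kernel of the map of Lemma~\ref{lemma:normal}, a contradiction.

The claim yields
\begin{equation}
\label{equation:count}
\rho\,r_{e-1}(X)\ \le\ \sum_{t\ge0}|U_t|\,\dim{[I_e]}_{\nu+t}.
\end{equation}
The ideal $I_e$ is generated in degrees at most $b:=d-1-m$, and $\nu-b=m-n-1\ge0$. Hence Lemma~\ref{lemma:growth} gives
\begin{equation}
\label{equation:twist}
\binom{m}{n+1}\dim{[I_e]}_{\nu+t}\ \le\ \binom{m+t}{n+1}\,r_e(X).
\end{equation}
Each monomial of degree $pm-n-1$ is uniquely of the form $v^p(x_0\cdots x_{n+1})^{p-1}/u$, where $u\in U_t$ for some $t$, and $v$ is a monomial of degree $m+t-n-1$. Thus
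\[
\sum_{t\ge0}|U_t|\binom{m+t}{n+1}=\binom{pm}{n+1},
\]
and the asserted inequality follows from~\eqref{equation:count} and~\eqref{equation:twist}.

The set $U_1$ is nonempty, since $2p-1\le(n+2)(p-1)$. Equality in the theorem therefore forces equality in~\eqref{equation:twist} for $t=1$. By Lemma~\ref{lemma:growth}, the ideal $I_e$ is then zero in degrees less than $b$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:hypersurface}]
We may assume that $m=m_e\ge n+1$. For $1\le i\le e$ one has $pm_i\le m_{i-1}$, so Theorem~\ref{theorem:step} gives
\[
\frac{r_i(X)}{\binom{m_i}{n+1}}\ \ge\ \rho\,\frac{r_{i-1}(X)}{\binom{pm_i}{n+1}}\ \ge\ \rho\,\frac{r_{i-1}(X)}{\binom{m_{i-1}}{n+1}}.
\]
Since $r_0(X)=\binom{d-1}{n+1}=\binom{m_0}{n+1}$, this proves the bound.

If $f=\sum x_ig_i^q$, then Remark~\ref{remark:monomials} shows that $I_e$ is generated by at most $\rho^e$ monomials in the $g_i$, each a form of degree $(q-1)m$. As $\nu-(q-1)m=m-n-1$, the bound is attained.

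Conversely, suppose that the bound is attained. All of the inequalities above are then equalities, so $pm_i=m_{i-1}$ for each $i$, and $d=qm+1$. By Theorem~\ref{theorem:step}, each nonzero $h_\alpha$ in the expansion $f^{q-1}=\sum x^\alpha h_\alpha^q$ has degree exactly $(q-1)m$, so only indices with $|\alpha|=q-1$ occur. If $q=2$, this is the desired conclusion. Assume that $q\ge3$.

Let $y_0,\dots,y_{n+1}$ be new variables, and expand
\[
f(x+y)=f+\ell+\varphi_2+\varphi_3+\cdots
\]
by degree in $y$, where $\ell=\sum y_i\partial_if$. Modulo $(y_0^q,\dots,y_{n+1}^q)$, the polynomial
\[
f(x+y)^{q-1}\ \equiv\ \sum(x+y)^\alpha h_\alpha(x)^q
\]
has degree at most $q-1$ in $y$. We claim that $\varphi_j=0$ for $2\le j<q$. If not, take the least such $j$ with $\varphi_j\ne0$. At a nonzero point $x$ with $f(x)=0$, the part of $f(x+y)^{q-1}$ of degree $q-2+j$ in $y$ is $-\ell^{q-2}\varphi_j$. Hence
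\[
\ell^{q-2}\varphi_j\ \in\ (y_0^q,\dots,y_{n+1}^q)
\]
at each such point. The linear form $\ell$ is nonzero there, since $X$ is smooth, and the ideal on the right is invariant under linear changes of coordinates. Taking $\ell$ as a coordinate, and using $j<q$, we see that $\ell^2$ divides $\varphi_j$ at each point of $X$. In other words, $\varphi_j$ is a section of the subbundle given by
\[
\ell^2\colon\ \FF[y]_{j-2}\otimes\calO_X(2-d-j)\longrightarrow\FF[y]_j\otimes\calO_X(d-j).
\]
This subbundle has no nonzero sections, so $f$ divides $\varphi_j$. But $\varphi_j$ has degree less than $d$ in $x$, so $\varphi_j=0$, proving the claim.

Differentiating in $y_i$, it follows that $(\partial_if)(x+y)$ has no terms of degree $1,\dots,q-2$ in $y$. If $\partial_if$ were not a $q$-th power, it would equal $h^{p^s}$ with $s<e$ and $h$ not a $p$-th power. There would then be a nonzero term of degree $p^s\le q/p\le q-2$ in $y$. Thus $\partial_if=g_i^q$ for some form $g_i$. Since $d\equiv1\bmod p$, Euler's identity reads $f=\sum x_ig_i^q$.
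\end{proof}

For hypersurfaces with isolated singularities, there is no bound that is uniform in $p$:

\begin{example}
\label{example:singular}
Let $X$ be the hypersurface of degree $pm+1$ in $\PP^{n+1}$ defined by
\[
f=x_0g_0^p+\dots+x_ng_n^p,\qquad\text{where }\ g_i=x_i^m-x_{n+1}^m.
\]
Its singular locus is the finite set $g_0=\dots=g_n=0$. Here $I_1=(g_0,\dots,g_n)^{p-1}$, so the rank of Frobenius on $H^n(X,\calO_X)$ is at most
\[
\binom{p+n-1}{n}\binom{m}{n+1}\ \le\ p^n\binom{m}{n+1}\ \le\ \frac1p\binom{pm}{n+1}\ =\ \frac1p\,h^n(X,\calO_X).
\]
\end{example}

\section{Polarized varieties}

Let $X$ and $c$ be as in Theorem~\ref{theorem:polarized}. Let $\calJ$ be the bundle of first-order jets of $\calO_X(1)$, which is an extension of $\calO_X(1)$ by $\Omega^1_X(1)$. Since $\calO_X(1)$ is very ample, $\calJ$ is generated by the jets of global sections. Choose a section $x_0$ whose divisor $D$ is smooth. Its jet vanishes nowhere, and so gives an exact sequence of vector bundles
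\[
0\longrightarrow\calO_X\longrightarrow\calJ\longrightarrow\calE\longrightarrow0,
\]
where $\calE$ has rank $n$ and determinant $\omega_X(n+1)$.

Now choose general sections $x_1,\dots,x_{n+1}$ of $\calO_X(1)$. Their jets define a map
\[
\psi\colon\calO_X^{n+1}\longrightarrow\calE.
\]
By the usual dimension count, the locus where $\psi$ has rank $n-s$ has codimension at least $s(s+1)$. Set $z_i:=x_i/x_0$. Away from $D$, the bundle $\calE$ is identified with $\Omega^1_X$, and $\psi$ is given by $dz_1,\dots,dz_{n+1}$. These differentials therefore span $\Omega^1_K$. Let $f$ be the irreducible polynomial with $f(z)=0$. The vector $(\nabla f)(z)$ is nonzero, since $f$ is not a $p$-th power, and it spans the kernel of $\psi$ at the generic point.

The following takes the place of Lemma~\ref{lemma:normal}:

\begin{lemma}
\label{lemma:polar}
Let $t\le-c$ and $k\ge0$. If $w_\beta\in H^0(X,\omega_X(tD))$ are forms with
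\[
\sum_{|\beta|=k}(\nabla f)^\beta(z)\,w_\beta=0,
\]
then each $w_\beta$ is zero.
\end{lemma}

\begin{proof}
We first show that
\begin{equation}
\label{equation:wedge}
H^i\big(X,(\textstyle\bigwedge^j\calE)(t-n-1)\big)=0\qquad\text{for }\ i+j<n.
\end{equation}
The bundle $\bigwedge^j\calJ$ is an extension of $\Omega_X^{j-1}(j)$ by $\Omega_X^j(j)$, so~\eqref{equation:vanishing} gives the same statement for $\calJ$ in place of $\calE$. Now use induction on $j$, and the sequences
\[
\textstyle0\longrightarrow\bigwedge^{j-1}\calE\longrightarrow\bigwedge^j\calJ\longrightarrow\bigwedge^j\calE\longrightarrow0.
\]

Let $y=(y_1,\dots,y_{n+1})$ be coordinates on $\mathbb{A}^{n+1}$, and let $\Sigma\subset X\times\mathbb{A}^{n+1}$ be the zero scheme of $\psi(y)$. The open part $\Sigma^\circ$ lying over the locus where $\psi$ is surjective is the total space of a line bundle, so it is integral of dimension $n+1$. For $s\ge1$, the part lying over the locus of rank $n-s$ has dimension at most
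\[
n-s(s+1)+(s+1)\ \le\ n.
\]
Set $L:=\FF(y)$. It follows that the generic fibre $\Sigma_L\subset X_L$ is finite, possibly empty, and equal to $\Sigma^\circ_L$.

By hypothesis, the section $w:=\sum y^\beta w_\beta$ vanishes at the generic point of $\Sigma^\circ$. It therefore vanishes on $\Sigma^\circ$, and hence on the scheme $\Sigma_L$. The ideal sheaf of $\Sigma_L$, tensored with $\omega_X(t)$, has a Koszul resolution on $X_L$ with terms
\[
\textstyle\omega_X(t)\otimes\bigwedge^i\calE^\vee\ \cong\ (\bigwedge^{n-i}\calE)(t-n-1),\qquad1\le i\le n.
\]
By~\eqref{equation:wedge}, the term with index $i$ has no cohomology in degree $i-1$. Thus $w=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:polarized}]
For integers $e\ge0$ and $t$, define
\[
M^e_t:=\calC^e\big(H^0(X,\omega_X(p^etD))\big)\ \subseteq\ H^0(X,\omega_X(tD))\ \subseteq\ \Omega^n_K.
\]
One has $\calC(M^{e-1}_{pt})=M^e_t$. Moreover, multiplication by a polynomial in $z$ of degree at most $l$ maps $M^e_t$ into $M^e_{t+l}$.

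Let $e\ge1$ and $t\le-c$, and set $t':=pt-(n+1)(p-1)$; note that $t'\le-c$. Given a family $w_\beta\in M^{e-1}_{t'}$, indexed by the $\rho$ multi-indices with $|\beta|<p$, set
\[
P(u):=\sum_{|\beta|<p}(\partial^\beta u)(z)\,w_\beta.
\]
A restricted monomial $u$ has degree at most $(n+1)(p-1)$, so $P(u)\in M^{e-1}_{pt}$, and $\calC(P(u))\in M^e_t$. Letting $u$ vary, we obtain a $p^{-1}$-linear map
\[
\big(M^{e-1}_{t'}\big)^{\oplus\rho}\longrightarrow\big(M^e_t\big)^{\oplus p^{n+1}}.
\]
This map is injective. Indeed, given a nonzero family in the kernel, let $k$ be the largest value of $|\beta|$ with $w_\beta\ne0$. Lemma~\ref{lemma:symbol} then produces a relation that contradicts Lemma~\ref{lemma:polar}. Consequently
\[
\dim M^e_t\ \ge\ \theta\,\dim M^{e-1}_{t'}.
\]
Since $t'-(n+1)=p\,(t-(n+1))$, applying this $e$ times, starting from $t=-c$, gives
\[
r_e(X)=\dim M^e_0\ \ge\ \dim M^e_{-c}\ \ge\ \theta^e\dim M^0_{-(n+1)(q-1)-cq}.\qedhere
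\]
\end{proof}

\begin{proof}[Proof of Corollary~\ref{corollary:curve}]
Take $n=1$, $e=1$, and $c=0$ in Theorem~\ref{theorem:polarized}. Then
\[
r_1(X)\ \ge\ \frac{p+1}{2p}\big(g-2(p-1)\deg X\big)\ >\ \frac{p+1}{2p}\,g-p\deg X.\qedhere
\]
\end{proof}

The next calculation, for which compare~\cite{BC,ATV}, shows that Theorem~\ref{theorem:polarized} fails for line bundles that are only ample and globally generated.

\begin{example}
\label{example:artin:schreier}
Let $X$ be the smooth projective model of $y^p-y=x^d$, where $p\nmid d$. It has genus $g=(p-1)(d-1)/2$, and $x$ defines a base-point-free pencil of degree $p$. The forms $x^{i-1}y^j\,dx$, with $j\ge0$ and $0<pi<d(p-1-j)$, are a basis for $H^0(X,\omega_X)$. Substituting $y=y^p-x^d$, one sees that $\calC$ kills such a form unless $i+dl\equiv0\bmod p$ for some $0\le l\le j$. Hence
\[
r_1(X)\ \le\ \sum_{j=0}^{p-2}(j+1)\Big(\frac{d(p-1-j)}{p^2}+1\Big)\ =\ \frac d{p^2}\binom{p+1}3+\binom p2.
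\]
As $d\to\infty$, the right side is asymptotic to $(p+1)g/3p$, whereas $\theta=(p+1)/2p$.
\end{example}

\section{Ample divisors}

Let $Z$ be as in Theorem~\ref{theorem:divisor}. To apply Theorem~\ref{theorem:polarized}, we need one integer $c$ that serves for all the divisors at once.

\begin{lemma}
\label{lemma:inherit}
Suppose that $H^i(Z,\Omega_Z^j(-t))=0$ for $i+j\le n$ and $t>c$. Then each smooth member $X$ of $|\calO_Z(d)|$, for $d\ge1$, satisfies~\eqref{equation:vanishing}.
\end{lemma}

\begin{proof}
The restriction sequence gives $H^i(X,\Omega^j_Z(-t)|_X)=0$ for $i+j<n$ and $t>c$. The assertion follows by induction on $j$, using
\[
0\longrightarrow\Omega_X^{j-1}(-d)\longrightarrow\Omega^j_Z|_X\longrightarrow\Omega^j_X\longrightarrow0.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:divisor}]
All implied constants will depend only on $Z$, its polarization, and $q=p^e$. Set $v:=(\deg Z)/(n+1)!$. For a fixed integer $t$, the sequence
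\[
0\longrightarrow\omega_Z(t)\longrightarrow\omega_Z(d+t)\longrightarrow\omega_X(t)\longrightarrow0
\]
shows that $h^0(X,\omega_X(t))=vd^{n+1}+O(d^n)$, uniformly in $X$. By Serre vanishing and duality, the hypothesis of Lemma~\ref{lemma:inherit} holds for some $c\ge0$. Theorem~\ref{theorem:polarized} now gives
\[
r_e(X)\ \ge\ \theta^e\,vd^{n+1}+O(d^n)
\]
for every smooth $X$ in $|\calO_Z(d)|$.

For the opposite inequality, let $d>q$, and write $d=qm+b$ with $1\le b\le q$. Choose sections $g_0,\dots,g_{n+1}$ of $\calO_Z(m)$ with no common zero, and consider
\[
f=a_0g_0^q+\dots+a_{n+1}g_{n+1}^q,\qquad\text{where }\ a_i\in H^0(Z,\calO_Z(b)).
\]
Since $\calO_Z(b)$ is very ample, these sections realize every first-order jet at every point of $Z$. Being singular at a given point thus imposes $n+2$ conditions on the $a_i$, so a general choice defines a smooth divisor $X$.

The residues of the forms $w/f$, for $w\in H^0(Z,\omega_Z(d))$, make up a subspace of $H^0(X,\omega_X)$ of codimension at most $h^1(Z,\omega_Z)$. One has
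\[
\calC^e\Big(\frac wf\Big)\ =\ \frac{\calC^e(f^{q-1}w)}{f}\ =\ \frac1f\sum_{|\beta|=q-1}\binom{q-1}{\beta}\,g^\beta\,\calC^e(a^\beta w),
\]
where $\calC^e(a^\beta w)$ lies in $H^0(Z,\omega_Z(m+b))$. By Remark~\ref{remark:monomials}, at most $\rho^e$ of the multinomial coefficients are nonzero in $\FF$. Therefore
\[
r_e(X)\ \le\ \rho^e\,h^0(Z,\omega_Z(m+b))+h^1(Z,\omega_Z)\ =\ \theta^e\,vd^{n+1}+O(d^n).
\]
Dividing both estimates by $r_0(X)=vd^{n+1}+O(d^n)$ completes the proof.
\end{proof}

\end{document}
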